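\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LCE}{\ensuremath{\mathrm{LCE}}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\test}{\texttt{test}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{The Optimal Time-Space Trade-Off\\ for Longest Common Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{longest common extension} (LCE) query asks for how many characters two given suffixes of a string $T$ of length $n$ agree. For a read-only string, the best known data structures with $\Oh(\tau)$ query time occupy $\Oh(\frac n\tau)$ words, and this was conjectured to be essentially optimal. We show that $\Oh\bigl(\frac{n}{\tau\log(2+\tau/\log n)}\bigr)$ words suffice for every $1\le\tau\le n/\log n$, that is, all the way from linear to constant space. For $\tau=n^{\Omega(1)}$ this is $\Oh(\frac n\tau)$ \emph{bits}. We also prove a matching lower bound. Together the two results determine the trade-off up to constant factors for every polynomial alphabet size, and refute a conjecture of Kosolobov.
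\end{abstract}

\section{Introduction}

For positions $i$ and $j$ of a string $T$, let $\LCE(i,j)$ be the largest $d$ such that the $d$ characters starting at $i$ equal the $d$ characters starting at $j$. The \emph{LCE problem} asks for a small data structure that computes this value quickly. Such queries drive classical algorithms for approximate matching~\cite{LV} and for finding repetitions~\cite{ML}, among many others.

We consider the setting where $T$ has length $n$, is over an alphabet of size $\sigma$, and resides in read-only memory that is not charged to the data structure. A suffix tree with nearest common ancestor queries~\cite{HT} gives constant query time in $\Oh(n)$ words. Bille, G{\o}rtz, Sach and Vildh{\o}j~\cite{BGSV} gave trade-offs for smaller space, and derived from~\cite{BDR} that query time $\tau$ requires $\Omega(n/\tau)$ bits. Bille, G{\o}rtz, Knudsen, Lewenstein and Vildh{\o}j~\cite{BGKLV} then achieved $\Oh(\tau)$ time in $\Oh(n/\tau)$ words, a factor $\log n$ above this lower bound.

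Later work made the construction much faster~\cite{TIBIPT,GK,BGP,KS}, but did not improve this trade-off. Better bounds are known for compressible strings~\cite{TNBIT}, when the string may be overwritten~\cite{Prezza}, and when there is room for a packed copy of it: $\Oh(n\log\sigma)$ bits give constant query time~\cite{BGP,KK}. Kosolobov~\cite{Kos} proved that $S$ bits and query time $t$ must satisfy $St=\Omega(n\log n)$ if $S=\Omega(n)$ and $\sigma\ge 2^{8\ceil{S/n}}$. Thus the bound of~\cite{BGKLV} is optimal for $\tau=\Oh(\log n)$ and large alphabets. For the remaining range he conjectured that $St=\Omega(n\log S)$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|c|c|l|}
\hline
 & \textbf{Space in bits} & \textbf{Range} & \textbf{Reference}\\ \hline
Upper & $n\log\sigma$ & all $\tau$ & \cite{BGP,KK}\\
bounds & $\frac n\tau\log n$ & $\tau\le n$ & \cite{BGKLV}\\
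 & $\frac n\tau\rho(\tau)$ & $\tau\le n/\log n$ & Theorem~\ref{thm:upper}\\ \hline
Lower & $\frac n\tau$ & $\sigma\ge2$ & \cite{BGSV}\\
bounds & $\frac n\tau\log n$ & $\tau=\Oh(\log n)$, large $\sigma$ & \cite{Kos}\\
 & $\min\{n\log\sigma,\frac n\tau\rho(\tau)\}$ & $\tau\le n/24$, $\sigma\ge2$ & Theorem~\ref{thm:lower}\\ \hline
\end{tabular}
\medskip
\caption{Asymptotic space bounds for LCE queries in $\Oh(\tau)$ time on a read-only string. Here $\rho(\tau)=\log n/\log(2+\tau/\log n)$.\label{tab}}
\end{table}

\paragraph{Our Results}
We determine the trade-off; see Table~\ref{tab}. Define
\[
\rho(\tau)=\frac{\log n}{\log(2+\tau/\log n)}\;.
\]

\begin{theorem}\label{thm:upper}
Let $\sigma=n^{\Oh(1)}$ and $1\le\tau\le n/\log n$. There is a data structure of $\Oh(\frac n\tau\rho(\tau))$ bits that answers LCE queries in $\Oh(\tau)$ worst-case time with $\Oh(1)$ words of working space. Queries are deterministic and always correct. The structure can be built in $n\log^{\Oh(1)}n$ expected time and space.
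\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\sigma\ge2$ and $1\le t\le n/24$. An LCE data structure whose queries read at most $t$ characters of $T$ needs $\Omega(\min\{n\log\sigma,\frac nt\rho(t)\})$ bits in the worst case. This holds even if all computation and all accesses to the data structure are free.
\end{theorem}

Combining these with the $\Oh(n\log\sigma)$-bit structure of~\cite{KK} gives the following.

\begin{corollary}
For $2\le\sigma\le n^{\Oh(1)}$ and $1\le\tau\le n/\log n$, the optimal space for LCE queries in $\Oh(\tau)$ time is
\[
\Theta\left(\min\left\{n\log\sigma,\ \frac{n\log n}{\tau\log(2+\tau/\log n)}\right\}\right)\text{ bits.}
\]
\end{corollary}

Theorem~\ref{thm:upper} improves on~\cite{BGKLV}, and contradicts Kosolobov's conjecture, whenever $\tau=\omega(\log n)$. For $\tau\ge\log^2n$ the optimal time-space product is $\Theta(n\log n/\log\tau)$ bits. For $\tau=n^{\Omega(1)}$ it is $\Theta(n)$ bits, so there the lower bound of~\cite{BGSV} was already tight. At the end of the range, $\Oh(1)$ words give query time $\Oh(n/\log n)$. In Section~\ref{sec:packed} we also obtain the optimal number of probes when several characters share a memory cell, another question raised in~\cite{Kos}. Our improvement concerns the size of the finished structure: unlike~\cite{BGKLV,GK,BGP,KS}, we do not build it in small working space.

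Earlier solutions store a fingerprint or a rank of $\Theta(\log n)$ bits for every $\tau$ characters. We instead recompute a name for a substring at query time, by reading a small part of it that is indicated by a few stored bits (Section~\ref{sec:naming}). The positions of the substrings are also too expensive to store, and are recomputed as well (Section~\ref{sec:tradeoff}). The lower bound (Section~\ref{sec:lower}) combines an encoding argument with the set-pair inequality of Bollob\'as~\cite{Bol}.

We build on several known ideas. Our samples come from the synchronizing sets of Kempa and Kociumaka~\cite{KK} and from minimizers~\cite{SWA}. The naming scheme uses heavy paths~\cite{ST}, blind search in tries~\cite{FG}, and comparison with a majority string as in query learning~\cite{Heg}. Giving each scale more space per sample and less time follows the sampling scheme of~\cite{BGKLV}. Encoding an input by the outcomes of probes is a standard method for lower bounds in this model~\cite{GM,Kos}.

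\paragraph{Preliminaries}
We use a word RAM with $\Theta(\log n)$-bit words. Logarithms are binary and $n$ is sufficiently large. Positions start at $0$, and $T[i..j)=T[i]\cdots T[j-1]$. For the upper bound we pad $T$ virtually on both sides with pairwise distinct new characters, each computable from its position. This does not change $\LCE(i,j)$ for $i\ne j$, which we assume throughout.

We write $\per(X)$ for the shortest period of $X$. It can be computed in linear time and constant space~\cite{Cro}. The theorem of Fine and Wilf~\cite{FW} implies that if $X$ has period $d$ and $Y$ is a prefix of $X$ with $|Y|\ge2d$, then $\per(Y)$ divides $d$ and is a period of $X$.

Fix a prime $Q=n^{\Oh(1)}$ that exceeds $n^5$ and all characters. A \emph{fingerprint function}~\cite{KR} is $\phi(X)=\sum_kX[k]x^{|X|-1-k}\bmod Q$ for a random $x$. Two distinct strings of the same length $L$ collide with probability at most $L/Q$. Fingerprints can be updated in constant time when a character is appended or a window slides by one position.

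We use the following standard representations.
\begin{itemize}
\item \emph{Gap codes.} At most $r$ positive integers with sum at most $U$ take $\Oh(r\log(2+U/r))$ bits as Elias gamma codes, by concavity of the logarithm. Each code is decoded in constant time. In particular, this stores a set of at most $r$ elements of $[0,U)$, to be read in increasing order.
\item \emph{Packed arrays.} A sequence of $m$ bit strings of total length $Z$ takes $\Oh(m+Z)$ bits, with constant time to locate any of them~\cite{Clark}.
\item \emph{Monotone sequences.} A nondecreasing sequence of $m$ elements of $[0,U)$ takes $\Oh(m\log(2+U/m))$ bits, with constant-time access~\cite{Elias,Clark}.
\item \emph{Hashing.} For $m$ keys of $\Oh(\log n)$ bits, a dictionary takes $\Oh(m)$ words~\cite{FKS}. A \emph{minimal perfect hash function}, which maps the keys bijectively to $[0,m)$, takes $\Oh(m+\log\log n)$ bits~\cite{HaT}. Both have constant query time and are built in $\Oh(m+\log n)$ expected time.
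\end{itemize}

\begin{lemma}[Kempa and Kociumaka~\cite{KK}]\label{lem:sync}
For $1\le\lambda\le n$ one can compute in $\Oh(n)$ time a set $\mathcal S_\lambda$ of $\Oh(n/\lambda)$ positions with the following properties.
\begin{enumerate}
\item If $T[i..i+2\lambda)=T[j..j+2\lambda)$, then $i\in\mathcal S_\lambda$ if and only if $j\in\mathcal S_\lambda$.
\item $\mathcal S_\lambda\cap[i,i+\lambda)=\emptyset$ if and only if $\per(T[i..i+3\lambda-1))\le\lambda/3$.
\item In that case, if $p$ is the first element of $\mathcal S_\lambda$ after $i$, then $T[i..p+2\lambda-1)$ is the longest substring starting at $i$ that has period $\per(T[i..i+3\lambda-1))$.
\end{enumerate}
\end{lemma}

\noindent We apply the lemma to $T[-20n..21n)$ and keep the elements in $[-10n,11n)$. No argument below involves elements outside this range, so we ignore the ends of the padded string.

\section{Naming Substrings with Few Bits}\label{sec:naming}

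In this section we show how to test $m$ given substrings for equality, while storing far fewer than $\log m$ bits for each and reading only a fraction of it.

\begin{lemma}\label{lem:naming}
Let $X_k=T[a_k..a_k+L)$ for $k=1,\dots,m$, where $m,L=\Oh(n)$. Let $K\ge2$ and $s$ be integers with $K\log n\le s\le L$. There is a data structure of
\[
\Oh\bigl(m\log_Kn\cdot\log(2L/s)+\log\log n\bigr)
\]
bits that, given $k$ and $a_k$, computes an $\Oh(\log n)$-bit \emph{name} of $X_k$ in $\Oh(s)$ time and $\Oh(1)$ words of working space. Two names are equal if and only if the strings are equal. The structure needs access to a fingerprint function $\phi'$, which is not counted in the space. A random $\phi'$ is suitable with probability $1-\Oh(1/n)$.
\end{lemma}

Let $\mathcal X$ be the set of distinct strings among the $X_k$. A name is computed in two stages. The first identifies a group of fewer than $K$ strings of $\mathcal X$ that contains $X_k$, and the second identifies $X_k$ within its group. A \emph{window of length $u$} is one of the intervals obtained by cutting $[0,L)$ into consecutive pieces of length $u$, the last possibly shorter.

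\subsection{Finding the Group}\label{sec:group}

Consider the uncompacted trie of $\mathcal X$. The weight of a node is the number of leaves below it. Joining every internal node to one child of maximum weight partitions the trie into \emph{paths}, each ending in a leaf. The weight $w(\pi)$ of a path $\pi$ is that of its top node. An \emph{exit} $(\pi,d,c)$ is an edge with character $c$ from the node of $\pi$ at depth $d$ to the top of another path $\pi'$. Note that $w(\pi')\le w(\pi)/2$.

A path is \emph{large} if its weight is at least $K$. Paths with weights in $[2^eK,2^{e+1}K)$ have disjoint subtrees, so there are at most $2m/K$ large paths. An exit from a large path $\pi$ to $\pi'$ is \emph{public} if $w(\pi')\ge\max\{K,w(\pi)/K\}$, and \emph{private} otherwise. A large path has at most $K$ public exits.

Follow $X_k$ from the root until it reaches its leaf on a large path, or takes an exit to a path that is not large. The \emph{label} of $X_k$ is that large path in the first case and that exit in the second. If the root path is not large, all labels are empty and this stage is skipped. A \emph{group} is the set of strings of $\mathcal X$ with a given label. Every group has fewer than $K$ strings.

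Each private exit on this walk either ends the walk or divides the weight by more than $K$. Hence $X_k$ takes at most $r=\ceil{\log_Km}+1$ private exits.

\subsubsection{The Data Structure}
For each large path $\pi$ we store the sorted depths of its public exits, and a position in $T$ of the string $Y_\pi$ spelled by its leaf. A dictionary maps each exit that leads to a large path to that path. This takes $\Oh(m/K)$ words, which is $\Oh(m\log_Kn)$ bits.

For each $k$ we store a \emph{hint}: the set of windows of length $\ceil{s/r}$ that contain the depth of a private exit taken by $X_k$. These are at most $r$ out of at most $2rL/s$ windows, so the gap code of a hint has $\Oh(r\log(2L/s))$ bits. The hints are kept in a packed array.

\subsubsection{Computing the Label}
Suppose that $X_k$ has reached the top of a large path $\pi$, at depth $d_0$. We compare $X_k[d]$ with $Y_\pi[d]$, in increasing order, for those $d\ge d_0$ that are the depth of a public exit of $\pi$ or lie in a window of the hint. If $X_k$ leaves $\pi$, then the depth at which it does so is among these, and there is no mismatch at a smaller depth. Thus if we find no mismatch, the label is $\pi$. Otherwise the first mismatch gives the exit $(\pi,d,X_k[d])$. If this exit is in the dictionary we continue on the next path, and if not, it is the label.

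We visit $\Oh(\log n)$ paths, with at most $K$ public exits each. Every position in the hint is inspected at most once. The time is $\Oh(K\log n+r\ceil{s/r})=\Oh(s)$.

\subsection{Searching within a Group}

Write the characters in binary with a fixed number of bits. A \emph{column} is a position in $[0,L)$ together with the index of a bit. For $\mathcal Y\subseteq\mathcal X$, let $\mu(\mathcal Y)$ be the maximum, over all columns, of the number of strings of $\mathcal Y$ that have the less frequent bit in that column. Then $\mu(\mathcal Y)\le|\mathcal Y|/2$, and $\mu(\mathcal Y)=0$ if and only if $|\mathcal Y|\le1$.

\begin{lemma}\label{lem:split}
If $\theta\le\mu(\mathcal Y)<2\theta$, there is a nonempty set $P$ of at most $|\mathcal Y|/\theta$ positions such that $\mu(\mathcal Y')<\theta$ for every $\mathcal Y'\subseteq\mathcal Y$ whose strings agree on $P$.
\end{lemma}

\begin{proof}
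Let $z$ consist of a majority bit of $\mathcal Y$ in each column, and set $\mathcal Z=\mathcal Y$. As long as there is a column in which at least $\theta$ strings of $\mathcal Z$ differ from $z$, choose it, add its position to $P$, and delete these strings from $\mathcal Z$. At least one and at most $|\mathcal Y|/\theta$ columns are chosen.

Suppose the strings of $\mathcal Y'$ agree on $P$. If they agree with $z$ in all chosen columns, then they all remain in $\mathcal Z$, so $\mu(\mathcal Y')<\theta$. Otherwise they all differ from $z$ in one column. Then $|\mathcal Y'|\le\mu(\mathcal Y)<2\theta$, and again $\mu(\mathcal Y')<\theta$.
\qed
\end{proof}

\subsubsection{The Data Structure}
We build a tree of \emph{classes} for each group, with the group as its root. Singletons are leaves. For a class $\mathcal Y$ with at least two strings, let $\theta$ be the power of two with $\theta\le\mu(\mathcal Y)<2\theta$, and take $P$ from Lemma~\ref{lem:split}. The \emph{record} of $\mathcal Y$ consists of $\theta$, $|P|$, and the set of windows of length $\ceil{s/(\theta|P|)}$ that meet $P$. The children of $\mathcal Y$ are obtained by partitioning its strings according to their characters in these windows. Leaves have empty records.

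By Lemma~\ref{lem:split}, $\theta$ strictly decreases along every downward path. In particular, every internal class has at least two children, and there are at most $2m$ classes in all.

The \emph{transcript} of a class is the concatenation of the characters that its strings have in the windows of its proper ancestors, from the root down. Distinct classes in a tree have distinct transcripts. The \emph{key} of a class consists of the label of its group, the length of its transcript, and the fingerprint of the transcript under $\phi'$. As we show next, transcripts have length $\Oh(s)$. By a union bound, all keys are therefore distinct with probability $1-\Oh(1/n)$. We store a minimal perfect hash function on the keys, and the records in a packed array in the order of their hash values.

\subsubsection{Computing the Name}
Given the label of $X_k$, we know the key of its group. We repeatedly fetch the record for the current key, read $X_k$ in its windows, and update the length and the fingerprint. This gives the key of the child containing $X_k$. The name of $X_k$ is the key of the leaf that we reach.

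\subsubsection{Analysis}
At a class with parameter $\theta$ we read at most $s/\theta+|P|\le(s+K)/\theta$ characters. The values of $\theta$ on the way down are distinct powers of two, so the total number of characters, and the time, is $\Oh(s)$.

A record specifies at most $|P|$ out of at most $2\theta|P|L/s$ windows, and takes $\Oh(|P|\log(2\theta L/s))$ bits. Classes with the same $\theta$ are disjoint, so their sets $P$ have total size at most $m/\theta$. The total size of the records is
\[
\Oh\Bigl(\sum_{\theta=1,2,4,\dots}\frac m\theta\log\frac{2\theta L}{s}\Bigr)=\Oh\Bigl(m\log\frac{2L}s\Bigr)
\]
bits. The hash function adds $\Oh(m+\log\log n)$ bits. This proves Lemma~\ref{lem:naming}.

\section{The Trade-Off}\label{sec:tradeoff}

In this section we prove Theorem~\ref{thm:upper}. We may assume that $\tau$ is a power of two, and we write $\rho=\rho(\tau)$.

\subsection{Overview}

If $\tau<256\log n$, set $h=0$. Otherwise let $K\ge16$ be the largest power of two with $K^2\log n\le\tau$, and set $h=\floor{\log\log K}$. Define
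\[
\lambda_\ell=2^\ell\tau,\qquad s_\ell=\tau/2^\ell,\qquad\Lambda=\lambda_h\;.
\]
In both cases $\Lambda\le n$ and $(n/\Lambda)\log n=\Oh(n\rho/\tau)$. If $h>0$, then also $\log_Kn=\Theta(\rho)$ and $s_\ell\ge K\log n$ for all $\ell\le h$.

We can thus afford a word for every $\Lambda$ characters, which is enough for queries with answer at least $3\Lambda$ (Section~\ref{sec:long}). For shorter answers we use \emph{levels} $\ell=0,\dots,h-1$. Level $\ell$ lets a query advance by $\lambda_\ell$ characters in $\Oh(s_\ell)$ time. It does so by comparing the names of two substrings that surround sampled positions, called anchors. Both the time and the space per level decrease geometrically with $\ell$.

\subsection{Anchors}\label{sec:anchors}

Fix a level $\ell<h$, and write $\lambda=\lambda_\ell$, $s=s_\ell$ and $b=s/8$. We cannot store the positions in $\mathcal S_\lambda$. We therefore move each of them to a nearby position that can be recognized by reading $\Oh(s)$ characters.

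A \emph{cell} is an interval $[c,c+b)$ with $c$ a multiple of $b$. There are $\Oh(n/b)$ cells to consider. Let $W_p=T[p..p+5b)$. Fix a fingerprint function $\phi$ that is injective on the strings $W_p$ of each level. Let $\psi$ be a random polynomial of degree at most four modulo $Q$, so that its values are uniform and $5$-wise independent. All levels use the same $\phi$ and $\psi$. Set $g(p)=\psi(\phi(W_p))\in[0,Q)$.

A cell $B$ is \emph{diverse} if the strings $W_p$, $p\in B$, are pairwise distinct. A position $p$ in a cell $C=[c,c+b)$ is a \emph{candidate} if
\begin{enumerate}
\item[(a)] $g(p)\le\min_{q\in B}g(q)$ for some diverse cell $B$ that is equal or adjacent to $C$, or
\item[(b)] $p$ is the first position in $C$ with $T[p]\ne T[p-d_0]$, where $d_0=\per(T[c-4b..c))$.
\end{enumerate}
Two bits tell which of the three cells $B$, if any, gives the largest threshold in~(a). Given these bits, we can list the candidates of $C$ from left to right in $\Oh(b)$ time and constant working space, using a sliding fingerprint.

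\begin{lemma}\label{lem:candidates}
With probability at least $1/2$, every level $\ell$ has $\Oh(2^\ell n/s_\ell)$ candidates.
\end{lemma}

\begin{proof}
We use the usual moment argument for min-wise hashing~\cite{Indyk}. Fix a position $p$ and a diverse cell $B$, and choose $b-1$ positions $q\in B$ with $W_q\ne W_p$. Conditioned on $g(p)=v$, their values $g(q)$ are uniform and $4$-wise independent. The number of these values below $v$ has mean $\nu=(b-1)v/Q$ and fourth central moment at most $\nu+3\nu^2$. It is therefore zero with probability at most $\min\{1,4/\nu^2\}$. Averaging over $v$ gives
\[
\Pr\Bigl[g(p)\le\min_{q\in B}g(q)\Bigr]\le\frac1Q+\frac4{b-1}\;.
\]
So each cell has $\Oh(1)$ candidates in expectation, and the number $N_\ell$ of candidates on level $\ell$ has expectation $\Oh(n/s_\ell)$. Now apply Markov's inequality to $\sum_\ell2^{-\ell}N_\ell s_\ell/n$, whose expectation is $\Oh(1)$.
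\qed
\end{proof}

We fix a $\psi$ for which the conclusion holds.

\begin{lemma}\label{lem:move}
Each $a\in\mathcal S_\lambda$ can be assigned a candidate $f(a)\in[a-\lambda,a+3\lambda)$ such that $f(a)-a$ depends only on the string $T[a-\lambda..a+3\lambda)$.
\end{lemma}

\begin{proof}
Let $I=[a-2b,a)$, and recall that $b\le\lambda/8$. Suppose first that the strings $W_p$, $p\in I$, are pairwise distinct. Let $f(a)$ be the leftmost position that minimizes $g$ on $I$. The interval $I$ contains a whole cell $B$. This cell is diverse, and $f(a)$ lies in $B$ or in an adjacent cell. Hence $f(a)$ satisfies~(a).

Otherwise take the lexicographically first pair $p<p'$ in $I$ with $W_p=W_{p'}$. Then $T[p..p'+5b)$ has period $d=p'-p<2b$. Let $f(a)=e$, where $e\ge p'+5b$ is the first position at which this period breaks: $T[p..e)$ has period $d$ and $T[e]\ne T[e-d]$. Since $a\in\mathcal S_\lambda$, Lemma~\ref{lem:sync} gives $\per(T[a..a+3\lambda-1))>\lambda/3>d$. Thus $e<a+3\lambda$.

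Let $[c,c+b)$ be the cell of $e$. Then $c-4b\ge p$, so $T[c-4b..e)$ has period $d$. Consequently $d_0=\per(T[c-4b..c))$ divides $d$ and is a period of $T[c-4b..e)$. Moreover, $T[e-d_0]=T[e-d]\ne T[e]$. Hence $e$ satisfies~(b).

In both cases the choice only involves $T[a-\lambda..a+3\lambda)$.
\qed
\end{proof}

The \emph{anchors} of the level are the elements $u_1<\dots<u_m$ of $f(\mathcal S_\lambda)$, so $m=\Oh(n/\lambda)$. A position $p$ is an anchor if and only if $p=f(a)$ for some $a\in\mathcal S_\lambda\cap(p-3\lambda,p+\lambda]$. By Lemmas~\ref{lem:sync} and~\ref{lem:move},
\begin{equation}\label{eq:consistent}
\text{whether $p$ is an anchor depends only on the string }T[p-4\lambda..p+4\lambda)\;.
\end{equation}

\begin{lemma}\label{lem:successor}
There is a data structure of $\Oh((\ell+1)n/\lambda)$ bits that, given $p\le n$, returns the first anchor $u_k\ge p$ and its index $k$ in $\Oh(s)$ time.
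\end{lemma}

\begin{proof}
Such an anchor exists, since the padding is not periodic. We store the cell numbers of $u_1,\dots,u_m$ as a monotone sequence. In a packed array we store, for each anchor, the two bits of its cell and a gap. The gap is the rank of the anchor among the candidates of its cell, minus the rank of the previous anchor in that cell if there is one. The gaps sum to at most $N_\ell$. Since $m=\Oh(n/\lambda)$ and $\lambda/s=4^\ell$, the space is
\[
\Oh\Bigl(m\log\Bigl(2+\frac{2^\ell n}{sm}\Bigr)\Bigr)=\Oh\bigl((\ell+1)n/\lambda\bigr)\;.
\]
Given $p$, binary search finds the first anchor whose cell is that of $p$ or a later one. We list the candidates of this cell and use the gaps to pick out the anchors. If they all precede $p$, we do the same for the cell of the next anchor. The time is $\Oh(\log n+b)=\Oh(s)$.
\qed
\end{proof}

\subsection{The Data Structure for a Level}

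Level $\ell$ has three components.
\begin{itemize}
\item The structure of Lemma~\ref{lem:successor}.
\item The structure of Lemma~\ref{lem:naming}, with parameters $K$ and $s$, for the strings $X_k=T[u_k-3\lambda..u_k+4\lambda)$.
\item For each multiple $y$ of $\lambda$ in $[0,n]$, a bit telling whether $\mathcal S_\lambda\cap[y-\lambda,y)=\emptyset$. We call a position $i$ \emph{flagged} if this holds for $y=\lambda\floor{i/\lambda}$.
\end{itemize}
Together they take $\Oh((\ell+1)\rho n/\lambda+\log\log n)$ bits.

\begin{lemma}\label{lem:test}
There is an $\Oh(s)$-time procedure $\test_\ell(i,j)$ with the following guarantee, provided that $T[i-7\lambda..i)=T[j-7\lambda..j)$. If it returns true then $\LCE(i,j)\ge\lambda$, and if it returns false then $\LCE(i,j)<7\lambda$.
\end{lemma}

\begin{proof}
If $i$ and $j$ are both flagged, we return true. By Lemma~\ref{lem:sync}, the strings $X=T[i-\lambda..i+\lambda)$ and $Y=T[j-\lambda..j+\lambda)$ then have periods $d,d'\le\lambda/3$, respectively. They agree on their first $\lambda$ characters. By induction on $p\ge\lambda$,
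\[
X[p]=X[p-d]=Y[p-d]=Y[p-d-d']=X[p-d-d']=X[p-d']=Y[p-d']=Y[p].
\]
So $X=Y$, as required.

Otherwise assume, by symmetry, that $i$ is not flagged. Then $\mathcal S_\lambda$ has an element in $(i-2\lambda,i)$, so there is an anchor in $[i-3\lambda,i+3\lambda)$. We compute the first anchor $u_k\ge i-3\lambda$ and the first anchor $u_{k'}\ge j-3\lambda$. We return true if and only if $u_k-i=u_{k'}-j$ and the names of $X_k$ and $X_{k'}$ are equal.

Since $u_k\in[i-3\lambda,i+3\lambda)$, the interval occupied by $X_k$ contains $[i,i+\lambda)$. Hence the answer true implies $\LCE(i,j)\ge\lambda$. Conversely, suppose that $\LCE(i,j)\ge7\lambda$, so that $T[i-7\lambda..i+7\lambda)=T[j-7\lambda..j+7\lambda)$. By~\eqref{eq:consistent}, the anchors in $[i-3\lambda,i+3\lambda)$ and in $[j-3\lambda,j+3\lambda)$ have the same offsets. Thus $u_k-i=u_{k'}-j$. The interval occupied by $X_k$ lies within $[i-7\lambda,i+7\lambda)$, so $X_k=X_{k'}$ and we return true.
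\qed
\end{proof}

\subsection{Queries with Long Answers}\label{sec:long}

The next lemma is essentially the query algorithm of~\cite{KK}.

\begin{lemma}\label{lem:long}
There is a data structure of $\Oh(n/\Lambda)$ words that computes $\LCE(i,j)$ in $\Oh(1+\log\Lambda)$ time without reading $T$, provided that $\LCE(i,j)\ge3\Lambda$.
\end{lemma}

\begin{proof}
We store $\mathcal S_\Lambda$ in sorted order, with a pointer to the successor of each multiple of $\Lambda$. We also store the compacted trie of the suffixes starting in $\mathcal S_\Lambda$, with string depths and nearest common ancestor queries~\cite{HT}. This answers LCE queries between positions of $\mathcal S_\Lambda$ in constant time.

By binary search find the least $d,d'\ge0$ with $i+d,j+d'\in\mathcal S_\Lambda$. If $\min\{d,d'\}<\Lambda$, then $d=d'$ by the first part of Lemma~\ref{lem:sync}, and the answer is $d+\LCE(i+d,j+d)$. Otherwise the common prefix of length $3\Lambda-1$ has shortest period at most $\Lambda/3$. By the third part, this period extends for exactly $d+2\Lambda-1$ characters from $i$ and exactly $d'+2\Lambda-1$ characters from $j$. The answer is $\min\{d,d'\}+2\Lambda-1$ if $d\ne d'$, and again $d+\LCE(i+d,j+d)$ if $d=d'$.
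\qed
\end{proof}

\subsection{Answering a Query}

Algorithm~\ref{alg} climbs through the levels until a test fails, and then descends to locate the mismatch.

\begin{algorithm}[t]
\caption{Computing $\LCE(i,j)$ for $i\ne j$}\label{alg}
\begin{algorithmic}[1]
\State Compare the first $7\tau$ characters, and return the answer if there is a mismatch
\State $d\gets7\tau$
\For{$\ell=0,\dots,h-1$}
  \While{$d<7\lambda_{\ell+1}$ \textbf{and} $\test_\ell(i+d,j+d)$} $d\gets d+\lambda_\ell$
  \EndWhile
  \If{$d<7\lambda_{\ell+1}$}
    \For{$e=\ell-1,\dots,0$}
      \While{$\test_e(i+d,j+d)$} $d\gets d+\lambda_e$
      \EndWhile
    \EndFor
    \While{$T[i+d]=T[j+d]$} $d\gets d+1$
    \EndWhile
    \State \Return $d$
  \EndIf
\EndFor
\State \Return the answer given by Lemma~\ref{lem:long}
\end{algorithmic}
\end{algorithm}

\subsubsection{Correctness}
We maintain $d\le\LCE(i,j)$. Iteration $\ell$ of the outer loop starts with $d=7\lambda_\ell$, and $d$ never decreases. Hence every test meets the condition of Lemma~\ref{lem:test}, and the invariant is preserved. The value returned in line~9 is the offset of a mismatch, so it is correct. If line~10 is reached, then $\LCE(i,j)\ge7\Lambda$ and Lemma~\ref{lem:long} applies.

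\subsubsection{Analysis}
Line~4 makes at most $7$ tests per level. After a test on level $e+1$ fails, we have $\LCE(i,j)-d<14\lambda_e$, so line~7 makes at most $14$ tests on level $e$. After a test on level $0$ fails, line~8 takes $\Oh(\tau)$ time. The query time is $\Oh(\tau+\sum_\ell s_\ell+\log\Lambda)=\Oh(\tau)$. Every step uses $\Oh(1)$ words of working space.

Let $Z=n\rho/\tau$, and note that $Z=\Omega(\log n)$. The structure of Lemma~\ref{lem:long} takes $\Oh(Z)$ bits. So do $Q$ and the functions $\phi$, $\phi'$ and $\psi$, which are shared by all levels. We concatenate the components of the levels without aligning them to words, and locate them by $\Oh(h)$ pointers of $\Oh(\log Z)$ bits. As $h\le\log\log n=\Oh(\log Z)$, the levels take
\[
\Oh\Bigl(\sum_{\ell<h}\Bigl(\frac{\ell+1}{2^\ell}Z+\log\log n+\log Z\Bigr)\Bigr)=\Oh(Z)
\]
bits.

\subsection{Preprocessing}

We choose $\phi$, then $\psi$, and finally $\phi'$, redrawing each until it has the required property on all levels. This takes $\Oh(1)$ trials in expectation. We check $\phi$ by sorting fingerprints and using a linear-space LCE structure, $\psi$ by counting candidates, and $\phi'$ by sorting keys.

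On each level, a value $f(a)$ is found in $\Oh(\lambda\log n)$ time, and the strings $X_k$ have total length $\Oh(n)$. So the anchors, the trie and the hints are computed in $\Oh(n\log n)$ time. The set $P$ of Lemma~\ref{lem:split} is found in one pass over the columns, because $\mathcal Z$ only shrinks. A class $\mathcal Y$ therefore costs $|\mathcal Y|\lambda\log^{\Oh(1)}n$ time, and each string belongs to $\Oh(\log K)$ classes. The trie of Lemma~\ref{lem:long} is extracted from the suffix tree. The total expected time and space is $n\log^{\Oh(1)}n$, which completes the proof of Theorem~\ref{thm:upper}.

\section{Lower Bound}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. A data structure assigns to each string an \emph{index} of $S$ bits. A query is a decision tree, depending arbitrarily on $i$, $j$ and the index, that makes at most $t$ \emph{probes} to characters of $T$. A \emph{segment} is a binary string of length $q$ that contains exactly one $1$.

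\subsection{The Main Counting Argument}

We use the following theorem of Bollob\'as~\cite{Bol}. Suppose that $(A_x,B_x)$ are pairs of sets with $|A_x|=\alpha$ and $|B_x|\le\beta$, and that $A_x\cap B_y=\emptyset$ if and only if $x=y$. Then there are at most $\binom{\alpha+\beta}{\alpha}$ pairs.

\begin{lemma}\label{lem:lower}
Let $k$ and $q$ be integers with $1\le k\le t$, $q\ge2^{14}t/k$ and $2kq^{k+1}\le n$. Then $S\ge n/(4q)$, even for binary strings.
\end{lemma}

\begin{proof}
A \emph{block} is a concatenation of $k$ segments, and a \emph{list} is a concatenation of all $D=q^k$ blocks in some order. Let $G=\floor{n/(2kqD)}\ge1$. We consider the strings that consist of a \emph{left part} of $G$ lists, a \emph{right part} of $G$ lists, and zeros up to length $n$. Each part has $m=GD$ blocks and $N=mk\ge n/(4q)$ segments. The number of possibilities for a part is
\[
M=(D!)^G\ge(D/e)^m\ge(q/e)^N ,
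\]
and there are $M^2$ strings.

Every block in the $c$th list on the right has an equal block, its \emph{twin}, in the $c$th list on the left. The \emph{matching} of the string gives the location of each twin. There are $M$ possible matchings. For each right block in turn, run the LCE query on its start and the start of its twin. All $m$ answers are at least $kq$. We number the probes consecutively, with numbers up to $mt$. A right segment is \emph{found} if some probe reads its $1$, or the corresponding $1$ in the twin. Let $F$ be the number of found segments, and put $\eta=2^{-10}$. Note that $3et/k\le\eta q$. We bound the number of strings for each value of $F$.

\smallskip\noindent\emph{Case $F\ge N/2$.}
We describe the string by its index, its matching, the set of numbers of the $F$ probes that find a segment for the first time, and the offset of the $1$ in each of the other $N-F$ right segments.

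This suffices, because we can replay the queries. The matching tells us which queries to run, and translates every probe to either part into a position in a right segment. If that segment has already been found, we know the character. If not, the character is $1$ exactly when the number of the probe is in our set. The replay reveals all found segments, the offsets give the rest of the right part, and the matching gives the left part. Since $\binom{mt}F\le(emt/F)^F\le(2et/k)^F\le(\eta q)^F$, the number of strings is at most
\[
2^SM\binom{mt}Fq^{N-F}\le2^SMq^N\eta^{N/2}.
\]

\noindent\emph{Case $F<N/2$.}
Fix the index, the left part, and the set $O$ of positions of the $1$s in the found segments. There are at most $2^SM\binom NFq^F$ choices. For a string $T$ consistent with the choice, let $A_T$ be the positions of the other $N-F$ ones in its right part. Let $B_T$ be the positions in its right part that are probed and hold a $0$. Then $A_T\cap B_T=\emptyset$ and $|B_T|\le mt$.

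Suppose that $T'$ is also consistent with the choice and that $A_{T'}\cap B_T=\emptyset$. The $1$s probed in the right part of $T$ lie in $O$, and $B_T$ avoids $O\cup A_{T'}$. So $T'$ agrees with $T$ at every position probed on $T$. The $m$ queries chosen for $T$ therefore return answers of at least $kq$ on $T'$ as well. As the left parts are equal, this forces $T'=T$.

By Bollob\'as's theorem, the number of consistent strings is at most
\[
\binom{N-F+mt}{N-F}\le\bigl(e(1+2t/k)\bigr)^{N-F}\le(\eta q)^{N-F}.
\]
Hence there are at most $2^SM\binom NFq^N\eta^{N/2}$ strings with this value of $F$.

\smallskip
Summing over $F$ gives $M^2\le2^SMq^N2^N\eta^{N/2}=2^SM(q/16)^N$. With $M\ge(q/e)^N$ we obtain $S\ge N\log(16/e)>2N$.
\qed
\end{proof}

\subsection{Choosing the Parameters}

Write $\rho=\rho(t)$. The first two cases use only binary strings.

\subsubsection{The Case $t\ge\log n$ and $\rho\ge128$}
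Let $R=t/\log n$, $k=\floor{\rho/128}$ and $q=\ceil{2^{14}t/k}$. Then $1\le k\le\log n\le t$ and $k\ge\rho/256$, so
\[
q\le2^{23}t/\rho=2^{23}R\log(2+R)\le(2+R)^{25}.
\]
It follows that $q^k\le(2+R)^{25\rho/128}=n^{25/128}$, and thus $2kq^{k+1}\le n$. Lemma~\ref{lem:lower} gives $S\ge2^{-25}n\rho/t$.

\subsubsection{The Case $t\ge\log n$ and $\rho<128$}
Here we need only $S=\Omega(n/t)$, the bound of~\cite{BGSV}, which has a short direct proof. Let $q=12t$. Take $q$ zeros, followed by $N=\floor{n/q}-1\ge1$ arbitrary segments and then zeros. The $N$ queries between position $0$ and the starts of the segments determine the string. They can be replayed from the index and the set of probes that read a $1$ not read before. This set consists of at most $N$ out of $Nt$ probes, so there are at most $(et)^N$ possibilities for it. Hence $q^N\le2^S(et)^N$, and $S>2N$.

\subsubsection{The Case $t<\log n$}
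The bound for $\ceil{\log n}$ probes already gives $S=\Omega(n)$. For the dependence on $\sigma$ we use Kosolobov's argument~\cite{Kos}. Let $\sigma'=\min\{\sigma,\floor{n^{1/(4t)}}\}$, and let blocks be strings of length $2t$ over $\sigma'$ letters. There are at most $\sqrt n$ blocks. Take a fixed list of all of them, followed by $N=\floor{n/(4t)}$ arbitrary blocks and then zeros. Query each of the $N$ blocks against its copy in the list.

A string of this form that has the same index and agrees at the probed positions gives the same answers, and so is the same string. Thus the index, the set of probed positions and the characters found there determine the string, and $\sigma'^{\,2tN}\le2^S2^n\sigma'^{\,tN}$. This gives $S+n=\Omega(n\log\sigma')$. Together with $S=\Omega(n)$ we get
\[
S=\Omega\bigl(n(1+\log\sigma')\bigr)=\Omega\bigl(\min\{n\log\sigma,\tfrac nt\log n\}\bigr).
\]
This completes the proof of Theorem~\ref{thm:lower}.

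\begin{remark}
The theorem also covers Monte Carlo structures that make at most $t$ probes and, with probability at least $1/2$, answer all queries correctly. Some fixed choice of the random bits works for half of the strings in a family. Counting only these strings loses one bit in each argument.
\end{remark}

\section{Packed Strings}\label{sec:packed}

Finally, suppose that $2\le\sigma\le n$ and that one probe returns a memory cell holding $B=\floor{\log_\sigma n}$ consecutive characters. In this section we count only probes to $T$, and computation is free.

\begin{corollary}
For $1\le t\le n/(B\log n)$, the optimal space for LCE queries with $\Oh(t)$ probes to a packed string is $\Theta\bigl(\frac{n\log\sigma}{t\log(2+t/\log n)}\bigr)$ bits.
\end{corollary}

\begin{proof}
For the lower bound, view each memory cell as one character from an alphabet of size $\sigma^B\ge\sqrt n$. Queries at aligned positions solve the LCE problem for this string of length $\floor{n/B}$, and Theorem~\ref{thm:lower} applies.

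For the upper bound, round $t$ down to a power of two. Use the structure of Section~\ref{sec:tradeoff} with $\tau$ the largest power of two not exceeding $tB$, but define $K$ and $h$ from $t$ in place of $\tau$. We still have $\Lambda\le n$ and, if $h>0$, $s_\ell\ge t/2^\ell\ge K\log n$. The space is $\Oh(\frac n\tau\rho(t))$ bits, as claimed. A test on level $\ell$ reads $\Oh(s_\ell)$ characters, which lie in $\Oh(K\log n)$ contiguous ranges of $T$. It therefore makes $\Oh(s_\ell/B+K\log n)=\Oh(t/2^\ell)$ probes. The direct comparisons in Algorithm~\ref{alg} make $\Oh(t)$ probes, and Lemma~\ref{lem:long} makes none.
\qed
\end{proof}

\end{document}
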